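\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\def\RR{{\mathbb R}}
\def\RRD{{\mathbb R^d}}
\def\cF{{\mathcal F}}
\def\cE{{\mathcal E}}
\def\cC{{\mathcal C}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\XX{{\mathbb X}}
\def\HH{{\mathbb H}}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}
\def\bz{{\mathbf z}}
\def\dn{\partial_{\mathbf n}}
\def\eps{\varepsilon}
\def\tH{\widetilde H}
\def\dist{\operatorname{dist}}
\def\tn#1{|\!|\!|#1|\!|\!|}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Boundary elements for the fractional Laplacian]
{A Boundary Element Method for the Integral Fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirichlet problem for the integral fractional Laplacian prescribes the solution on the whole complement of the domain. We show that it can nevertheless be solved with unknowns on the boundary alone. On every bounded Lipschitz domain, the solution is within $\eps$ in energy norm of a sum of $O(\ln^2\eps^{-1})$ classical Yukawa potentials, whose densities solve an explicit coercive system of boundary integral equations. This order for the number of potentials is optimal. Galerkin discretizations of the system are quasi-optimal and admit a uniform preconditioner, with constants depending only on the domain. Quasi-uniform surface meshes give the error $h^{1/2}|\ln h|$ on Lipschitz boundaries and $h^{p+1/2}$ on smooth ones, for any polynomial degree $p$. For analytic boundaries and data the convergence is exponential. All upper bounds are uniform in the fractional order and hold for every complete Bernstein function of the Laplacian.
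\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\RRD$, $d\ge2$, be a bounded Lipschitz domain with boundary $\Sigma$, and let $s\in(0,1)$. This paper concerns the problem
\begin{equation}\label{mainP}
(-\Delta)^su=f\quad\text{in }D,\qquad u=0\quad\text{in }D^c,
\end{equation}
where $(-\Delta)^s$ is the Fourier multiplier $|\zeta|^{2s}$ on $\RRD$. It describes a stable L\'evy process stopped on leaving $D$, and it is the model problem of nonlocal diffusion. Two features make it expensive. The operator couples all pairs of points, and $u$ typically behaves like $\dist(x,\Sigma)^s$ however smooth the data are.

With $N$ unknowns and up to logarithms, finite elements reach the energy error $N^{-1/(2d)}$ on quasi-uniform meshes and $N^{-1/(2(d-1))}$ on graded shape-regular meshes \cite{AB,BNbesov,BNgraded}. Weighted bases give order $2-s$ in the mesh size for smooth data \cite{DFG}. Anisotropic $hp$ elements give $\exp(-\kappa N^{1/4})$ on polygons \cite{FMMS} and $\exp(-\kappa N^{1/6})$ on the cube \cite{BFMMS}. Bonito, Lei and Pasciak \cite{BLP}, whose work is our starting point, avoid the singular kernel. They apply a sinc quadrature to a resolvent integral for the bilinear form, truncate each resulting whole-space problem, and solve it by finite elements. Their scheme uses only local solvers, but it needs meshes of $D$ and of large neighborhoods of $D$, and its order is limited by the boundary singularity.

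For $s=1$, a boundary integral equation removes the volume mesh altogether. For $s<1$ the process jumps over $\Sigma$, and Green's formula contains an integral over $D^c$ in place of a boundary term. We know of no earlier method for \eqref{mainP} whose unknowns live only on $\Sigma$. The two closest works keep unknowns in the volume. Bruno and Sachan \cite{BS} derive a weakly singular equation on smooth domains, with one unknown in $D$ and one on $\Sigma$. Faustmann and Rieder \cite{FR} couple finite and boundary elements for fractional equations posed on all of $\RRD$, where there is no exterior condition.

Our goal is to construct and analyze a pure boundary method for \eqref{mainP}. It has three steps.
\begin{enumerate}[(a)]
\item Replace the symbol $\lambda^s$ by a rational function $r$ with $m$ poles. We use the sinc rule of \cite{BLP}, but lump its two tails instead of discarding them.
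\item Show that the Dirichlet problem for $r(-\Delta)$ is \emph{exactly} equivalent to a system of $2m+1$ integral equations on $\Sigma$. The system contains only the four classical boundary operators for $\alpha-\Delta$, for $2m+1$ values $\alpha>0$.
\item Discretize all the densities in one boundary element space $Y$.
\end{enumerate}

Write $\|\cdot\|_\psi$ for the energy norm $\|(-\Delta)^{s/2}\cdot\|_{L^2(\RRD)}$. For step (a), Theorem~\ref{t:rational} shows that the solution $u_r$ of the rational problem satisfies
$$
\|u-u_r\|_\psi\le C\eps\|f\|_{H^1(D)}\qquad\text{with}\qquad m\le \frac4{\pi^2}\ln^2(\eps^{-1})+1 .
$$
Step (b) is Theorem~\ref{t:bie}. It writes $u_r$ as a sum of $m+1$ Yukawa potentials. By Theorem~\ref{t:lower}, no method based on such sums can reach the accuracy $\eps$ with $o(\ln^2\eps^{-1})$ terms, even on a ball.

The difficulty in step (c) is uniformity. The parameters $\alpha$ range over many orders of magnitude. Moreover, the equations inside and outside $D$ decouple in two different bases of $\RR^{m+1}$, so that all modes interact on $\Sigma$. A monotonicity property (Lemma~\ref{l:mono}) resolves this: the energy of the system is within a factor $2$ of a decoupled one. As a result the Galerkin method is quasi-optimal (Theorem~\ref{t:cea}) and has a preconditioner with bounded condition number (Theorem~\ref{t:prec}). The constants depend on $D$, but not on $s$, $m$ or $Y$.

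The singularity of $u$ is carried by the potentials, while the densities are smooth along a smooth boundary, uniformly in $m$. For the computed solution $u_Y$, Theorem~\ref{t:total} gives
$$
\|u-u_Y\|_\psi\le C\begin{cases}
h^{1/2}|\ln h|, &\Sigma\text{ Lipschitz},\ f\in H^1(D),\\
h^{p+1/2}, &\Sigma\text{ smooth},\ f\in H^{p+2}(D),\\
\exp(-\kappa N^{1/(d+1)}), &\Sigma\text{ and }f\text{ analytic}.
\end{cases}
$$
The first two lines use elements of degree $p\ge1$ on a quasi-uniform mesh of $\Sigma$, and $N=O(h^{1-d}\ln^2h)$. Up to logarithms, the first line is the rate of graded volume meshes. The second is $N^{-(p+1/2)/(d-1)}$, which multiplies that exponent by $2p+1$. These estimates hold with the same constants when $\lambda^s$ is replaced by any normalized complete Bernstein function. This covers relativistic, distributed-order and mixed local--nonlocal operators.

Several ingredients come from elsewhere. Equations whose kernels are rational functions of an elliptic operator were reduced to differential problems by Ramm \cite{Ramm}, and rational approximation of L\'evy exponents is an established tool in one dimension \cite{HK}. Our local system is a discrete analogue of the extension of \cite{CS}, and its diagonalization follows \cite{BMNOSS,FR}. The boundary equations have the first-kind form used for transmission problems in \cite{CoSt,vP}, and we analyze them through their potentials as in \cite{LS}. As in the classical Galerkin theory, boundary matrices and Newton potentials are assumed to be evaluated exactly. We do not study their quadrature or compression, and we report no computations.

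Section~\ref{s:notation} collects notation and uniform estimates for layer potentials. Sections~\ref{s:rational}, \ref{s:bie} and~\ref{s:bem} carry out steps (a), (b) and (c). The rates are proved in Section~\ref{s:rates}, and Section~\ref{s:impl} treats the linear system. The proof of the lower bound is in the Appendix.

\section{Notations and Preliminaries}\label{s:notation}

\subsubsection*{Notation}
Set $D^-:=D$ and $D^+:=\RRD\setminus\overline D$, and fix an open ball $\Omega\supset\overline D$. The normal $\mathbf n$ points into $D^+$. We write $\|\cdot\|$ for the norm of $L^2(\RRD)$, $(\cdot,\cdot)_D$ for the scalar product of $L^2(D)$, $\langle\cdot,\cdot\rangle$ for the duality pairing on $\Sigma$, and $\cF$ for the unitary Fourier transform. The datum $f\in L^2(D)$ is extended by zero. Unless stated otherwise, $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $D$.

\subsubsection*{Symbols and Energy Spaces}
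Throughout, $\psi$ is a normalized complete Bernstein function \cite{SSV}. That is, $\psi(1)=1$ and
\begin{equation}\label{cbf}
\psi(\lambda)=a_0+a_1\lambda+\int_{(0,\infty)}\frac{\beta\lambda}{\lambda+\beta}\,d\mu(\beta)
\end{equation}
with $a_0,a_1\ge0$ and a nonnegative measure $\mu$. For $\psi(\lambda)=\lambda^s$ we have $a_0=a_1=0$ and $d\mu=\pi^{-1}\sin(\pi s)\beta^{s-2}d\beta$.

For a function $\rho\ge0$, put
$$
\|v\|_\rho^2:=\int_\RRD\rho(|\zeta|^2)|\cF v|^2\,d\zeta,\qquad J_\rho(v):=\tfrac12\|v\|_\rho^2-(f,v)_D .
$$
Let $\tH^\rho(D)$ consist of the $v\in L^2(\RRD)$ that vanish outside $D$ and have $\|v\|_\rho<\infty$. Concavity gives $\psi(\lambda)\ge\min(1,\lambda)$. If $v$ vanishes outside $\Omega$, then $\|\cF v\|_{L^\infty}\lesssim\|v\|$, so a small fixed ball of frequencies carries at most half of $\|v\|^2$. Hence
\begin{equation}\label{poinc}
\|v\|\lesssim\|v\|_\psi\qquad\text{if $v=0$ outside }\Omega .
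\end{equation}
The weak solution $u$ of $\psi(-\Delta)u=f$ in $D$, $u=0$ in $D^c$, is the minimizer of $J_\psi$ over $\tH^\psi(D)$. By \eqref{poinc}, $\|u\|_\psi\lesssim\|f\|$.

Minimizing at each frequency gives the K-functional identity used in \cite{BLP},
\begin{equation}\label{kfun}
\int_\RRD\frac{\beta|\zeta|^2}{|\zeta|^2+\beta}|\cF v|^2d\zeta=\min_{z\in H^1(\RRD)}\big(\|\nabla z\|^2+\beta\|z-v\|^2\big).
\end{equation}
The minimum is attained at $z=\beta(\beta-\Delta)^{-1}v$.

\subsubsection*{Layer Potentials}
For the following classical facts see \cite{McLean}. Let $\alpha>0$, and set $e_\alpha(v;\cO):=\int_\cO(|\nabla v|^2+\alpha v^2)$ and $e_\alpha(v):=e_\alpha(v;\RRD\setminus\Sigma)$. A function $v\in H^1(\RRD\setminus\Sigma)$ has traces $\gamma^\pm v$, jump $[v]:=\gamma^-v-\gamma^+v$ and average $\{v\}:=\frac12(\gamma^-v+\gamma^+v)$. The same notation applies to normal derivatives.

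For $g\in H^{1/2}(\Sigma)$ and $\phi\in H^{-1/2}(\Sigma)$, there is a unique $v=:P_\alpha(g,\phi)$ in $H^1(\RRD\setminus\Sigma)$ with
$$
(\alpha-\Delta)v=0\ \text{ in }\RRD\setminus\Sigma,\qquad [v]=g,\qquad[\dn v]=\phi .
$$
It is the single layer potential of $\phi$ minus the double layer potential of $g$, formed with the fundamental solution $G_\alpha$ of $\alpha-\Delta$. The four boundary integral operators are defined by
$$
\{v\}=V_\alpha\phi-K_\alpha g,\qquad\{\dn v\}=K'_\alpha\phi+W_\alpha g .
$$
Here $V_\alpha$ and $W_\alpha$ are symmetric and positive definite, and $K_\alpha'$ is the adjoint of $K_\alpha$. We write $\|\phi\|_{V_\alpha}^2:=\langle V_\alpha\phi,\phi\rangle$, and similarly for other nonnegative operators. Green's formula gives
\begin{gather}
e_\alpha(P_\alpha(g,\phi))=\|g\|_{W_\alpha}^2+\|\phi\|_{V_\alpha}^2,\label{energy}\\
\|\phi\|_{V_\alpha}^2=\sup_{w\in H^1(\RRD)}\frac{\langle\phi,\gamma w\rangle^2}{e_\alpha(w)},\qquad
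\|g\|_{W_\alpha}^2=\min_{[v]=g}e_\alpha(v).\label{var}
\end{gather}

\subsubsection*{Estimates Uniform in $\alpha$}
Define
$$
\|g\|_{1/2,\alpha}^2:=\|g\|_{H^{1/2}(\Sigma)}^2+\sqrt\alpha\,\|g\|_{L^2(\Sigma)}^2,
$$
and let $\|\cdot\|_{-1/2,\alpha}$ be the dual norm. Let $\cC$ be the finite-dimensional space of locally constant functions on $\Sigma$, and let $Q$ be the $L^2(\Sigma)$-orthogonal projection onto $\cC^\perp$. It is bounded in the norms $\|\cdot\|_{\pm1/2,\alpha}$, uniformly in $\alpha$. It serves to keep the estimates uniform as $\alpha\to0$.

\begin{lemma}[Traces]\label{l:trace}
Let $\alpha>0$.
\begin{enumerate}[(a)]
\item Each $g\in H^{1/2}(\Sigma)$ is the trace of some $w\in H^1_0(\Omega)$ with $e_{1+\alpha}(w)\lesssim\|g\|_{1/2,\alpha}^2$.
\item For $v\in H^1(D^\pm)$,
$$
\|\gamma^\pm v\|_{1/2,\alpha}^2\lesssim e_{1+\alpha}(v;D^\pm\cap\Omega),\qquad
\|Q\gamma^\pm v\|_{1/2,\alpha}^2\lesssim e_\alpha(v;D^\pm).
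$$
\end{enumerate}
\end{lemma}

\begin{proof}
In a half-space, the least value of $e_{1+\alpha}$ among functions with trace $g$ is $\int(1+\alpha+|\zeta'|^2)^{1/2}|\cF g|^2d\zeta'$. This is uniformly equivalent to $\|g\|^2_{1/2,\alpha}$. A partition of unity and bi-Lipschitz flattening give (a) and the first bound in (b).

For the second bound, subtract from $v$ its mean on each component of $D^\pm\cap\Omega$. Each component of $\Sigma$ borders exactly one of these, so $Q\gamma^\pm v$ does not change. By Poincar\'e's inequality, the new function $v'$ satisfies $e_{1+\alpha}(v';D^\pm\cap\Omega)\lesssim e_\alpha(v;D^\pm)$. Now apply the first bound to $v'$.
\end{proof}

\begin{lemma}[Boundary Operators]\label{l:ops}
For all $\alpha>0$, $g\in H^{1/2}(\Sigma)$ and $\phi\in H^{-1/2}(\Sigma)$,
\begin{gather}
\|Qg\|_{1/2,\alpha}\lesssim\|g\|_{W_\alpha}\lesssim\|g\|_{1/2,\alpha},\qquad
\|Q\phi\|_{V_\alpha}\lesssim\|\phi\|_{-1/2,\alpha}\lesssim\|\phi\|_{V_\alpha},\label{equiv}\\
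|\langle K_\alpha g,Q\phi\rangle|+|\langle K_\alpha Qg,\phi\rangle|\lesssim\|g\|_{W_\alpha}\|\phi\|_{V_\alpha}.\label{kbound}
\end{gather}
\end{lemma}

\begin{proof}
The function $P_\alpha(g,0)$ has jump $g$ and average $-K_\alpha g$. So Lemma~\ref{l:trace}(b) and \eqref{energy} give
$$
\|Qg\|_{1/2,\alpha}+\|QK_\alpha g\|_{1/2,\alpha}\lesssim\|g\|_{W_\alpha}.
$$
Let $w$ be the extension of $g$ from Lemma~\ref{l:trace}(a). Inserting $1_Dw$ and $w$ in \eqref{var} gives $\|g\|_{W_\alpha}\lesssim\|g\|_{1/2,\alpha}$ and $|\langle\phi,g\rangle|\lesssim\|\phi\|_{V_\alpha}\|g\|_{1/2,\alpha}$. The bound on $\|Q\phi\|_{V_\alpha}$ follows from \eqref{var}, the symmetry of $Q$ and Lemma~\ref{l:trace}(b). This proves \eqref{equiv} and bounds the first term in \eqref{kbound}.

For the second term, let $v:=P_\alpha(0,\phi)$ and let $w$ now extend $Qg$. Then $\langle K_\alpha Qg,\phi\rangle=\langle\{\dn v\},Qg\rangle$. By Green's formula in $D^\pm$, its modulus is at most $e_\alpha(v)^{1/2}e_\alpha(w)^{1/2}\lesssim\|\phi\|_{V_\alpha}\|g\|_{W_\alpha}$.
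\end{proof}

\section{Exponentially Convergent Rational Approximation}\label{s:rational}

\subsection{The Quadrature Scheme}
Fix $\eps\in(0,1/10]$. We first replace $\mu$ in \eqref{cbf} by a discrete measure $\mu^*$, and call the resulting function $\psi^*$.

For $\psi(\lambda)=\lambda^s$ we take the sinc rule with spacing $k:=2\pi^2/\ln(\eps^{-1})$. It puts the mass $k\pi^{-1}\sin(\pi s)e^{(s-1)jk}$ at $e^{jk}$ for each $j\in\mathbb Z$.

For general $\psi$ we use dyadic Gauss rules, in the spirit of \cite{BP}. Let $n$ be the least integer with $3^{2-2n}\le5\eps$. On each interval $[2^l,2^{l+1})$, $l\in\mathbb Z$, replace $\mu$ by its $n$-point Gauss rule. If $\mu$ is supported there on at most $n$ points, leave it unchanged.

In both cases, let $\beta_1,\dots,\beta_m$ be the atoms of $\mu^*$ in $[\eps^4,\eps^{-4}]$, with masses $\mu_1,\dots,\mu_m>0$. Define
\begin{equation}\label{r}
r(\lambda):=c+\mu_0\lambda+\sum_{j=1}^m\mu_j\frac{\beta_j\lambda}{\lambda+\beta_j},
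\end{equation}
where the remaining atoms are lumped into
$$
c:=\eps^4+a_0+\int_{\beta<\eps^4}\beta\,d\mu^*,\qquad
\mu_0:=\eps^4+a_1+\int_{\beta>\eps^{-4}}d\mu^* .
$$
Counting nodes gives $m\lesssim\ln^2(\eps^{-1})$. For the sinc rule, $m\le\frac4{\pi^2}\ln^2(\eps^{-1})+1$.

\begin{lemma}[Error in the Symbol]\label{l:symbol}
For all $\lambda>0$,
\begin{equation}\label{symbol}
(1-5\eps)\psi(\lambda)\le r(\lambda)\le(1+5\eps)\psi(\lambda)+3\eps^4\Big(1+\lambda\psi(\lambda)+\frac1{\lambda+\eps^4}\Big).
\end{equation}
In particular $r\ge\psi/2$.
\end{lemma}

\begin{proof}
We first show that $|\psi^*-\psi|\le5\eps\psi$. For the sinc rule, Poisson summation gives
$$
\frac{\psi^*(\lambda)}{\lambda^s}=\sum_{l\in\mathbb Z}\frac{\sin(\pi s)}{\sin(\pi s+2\pi^2il/k)}\lambda^{2\pi il/k}.
$$
Since $|\sin(x+iy)|\ge\sinh|y|$, the terms with $l\ne0$ sum in modulus to at most $4\sum_{l\ge1}\eps^l/(1-\eps^{2l})\le5\eps$.

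For the Gauss rule, let $\bar\beta$ be the midpoint of a dyadic interval and $t:=(\beta-\bar\beta)/(\lambda+\bar\beta)$, so that $|t|\le1/3$. By the geometric series, $\frac{\beta\lambda}{\lambda+\beta}(1+t^{2n-1})$ is a polynomial in $\beta$ of degree $2n-1$, and the rule integrates it exactly. The exact and approximate integrals $I$ and $I^*$ of $\frac{\beta\lambda}{\lambda+\beta}$ therefore satisfy $|I-I^*|\le3^{1-2n}(I+I^*)$. This implies $|I-I^*|\le3^{2-2n}I$, and we sum over the intervals.

Next,
$$
r(\lambda)-\psi^*(\lambda)=\eps^4(1+\lambda)+\int_{\beta<\eps^4}\frac{\beta^2}{\lambda+\beta}\,d\mu^*+\int_{\beta>\eps^{-4}}\frac{\lambda^2}{\lambda+\beta}\,d\mu^*\ge0 .
$$
As $\int_{\beta<1}\beta\,d\mu^*\le2\psi^*(1)\le3$, the first integral is at most $3\eps^4/(\lambda+\eps^4)$. The second is at most $\eps^4\lambda\psi^*(\lambda)$. Finally $\lambda\le1+\lambda\psi(\lambda)$, and \eqref{symbol} follows.
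\end{proof}

\subsection{Consistency Bound}
Since $c,\mu_0>0$, we have $\tH^r(D)=H^1_0(D)$. Let $u_r$ be the minimizer of $J_r$ over this space, and write $u_\psi:=u$. The next lemma uses the domain perturbation idea of Savar\'e \cite{Savare}, which was applied to \eqref{mainP} in \cite{BNbesov}. We need constants that do not depend on the symbol.

\begin{lemma}[Regularization]\label{l:reg}
There are $\eta_0\in(0,1/10]$ and an even nonnegative mollifier $\theta$ supported in the unit ball, both depending only on $D$, with the following property. Let $\rho\in\{\psi,r\}$, $f\in H^1(D)$, $\eta\in(0,\eta_0]$ and $\theta_\eta:=\eta^{-d}\theta(\cdot/\eta)$. Then there is $v^\eta\in\tH^\rho(D)$ such that $w^\eta:=\theta_\eta*v^\eta\in C_0^\infty(D)$ and
\begin{equation}\label{reg}
\|u_\rho-v^\eta\|_\rho+\|u_\rho-w^\eta\|_\rho+\eta\|\nabla w^\eta\|_\rho\lesssim\eta^{1/2}\|f\|_{H^1(D)} .
\end{equation}
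Moreover,
\begin{equation}\label{tail}
\int_{|\zeta|\ge t}\rho(|\zeta|^2)|\cF u_\rho|^2d\zeta\lesssim t^{-1}\|f\|_{H^1(D)}^2\qquad\text{for all }t>0 .
\end{equation}
\end{lemma}

\begin{proof}
Normalize $\|f\|_{H^1(D)}=1$. Then $\|u_\rho\|+\|u_\rho\|_\rho\lesssim1$ by \eqref{poinc}.

$\boxed1$ Cover $\Sigma$ by finitely many balls $B_l$ with the cone property: there are unit vectors $\xi_l$ and $\delta\in(0,1)$ such that $y+t(\xi_l+\delta z)\in D^c$ whenever $y\in D^c\cap2B_l$, $|z|\le1$ and $t\ge0$ is small. Choose $0\le\chi_l\in C_0^\infty(B_l)$ with $\sum\chi_l=1$ near $\Sigma$. Put
$$
T_\eta(x):=x+\eta\sum_l\chi_l(x)\xi_l .
$$
For small $\eta$ this is a $2$-Lipschitz diffeomorphism of $\RRD$.

If $y\in D^c$ is near $\Sigma$, apply the cone property once for each $l$, with $t=\eta\chi_l(y)$. This shows that $D^c$ contains the ball of radius $\delta\eta$ about $T_\eta(y)$. The same holds trivially for the other $y\in D^c$. Hence $v^\eta:=u_\rho\circ T_\eta$ vanishes within distance $\delta\eta/2$ of $D^c$. We take $\theta$ supported in $\{|x|\le\delta/4\}$, so that $w^\eta\in C_0^\infty(D)$.

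$\boxed2$ Both $\psi$ and $r$ have the form \eqref{cbf}. Composition with $T_\eta$ increases $\|z\|^2$ and $\|\nabla z\|^2$ by at most a factor $1+C\eta$. By \eqref{kfun}, it follows that
$$
\|w^\eta\|_\rho^2\le\|v^\eta\|_\rho^2\le(1+C\eta)\|u_\rho\|_\rho^2 .
$$
Let $\bar f$ be an extension of $f$ with $\|\bar f\|_{H^1(\RRD)}\lesssim1$. Then
\begin{align*}
|(f,v^\eta-u_\rho)_D|&\le\|(\bar f\circ T_\eta^{-1})\det \nabla T_\eta^{-1}-\bar f\|\,\|u_\rho\|\lesssim\eta,\\
|(f,w^\eta-v^\eta)_D|&\le\|\theta_\eta*\bar f-\bar f\|\,\|v^\eta\|\lesssim\eta .
\end{align*}
So $\|v-u_\rho\|_\rho^2=2(J_\rho(v)-J_\rho(u_\rho))\lesssim\eta$ for both $v=v^\eta$ and $v=w^\eta$.

$\boxed3$ These two bounds give $\|u_\rho-\theta_\eta*u_\rho\|_\rho^2\lesssim\eta$. Since $\cF\theta$ tends to zero at infinity, \eqref{tail} follows for large $t$. For the remaining $t$ it is trivial. Integrating \eqref{tail} against $2t\,dt$ over $(0,\eta^{-1})$ yields
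$$
\|\nabla\theta_\eta*u_\rho\|_\rho^2\lesssim\int_\RRD\min(|\zeta|,\eta^{-1})^2\rho(|\zeta|^2)|\cF u_\rho|^2d\zeta\lesssim\eta^{-1}.
$$
Also $\|\nabla\theta_\eta*(v^\eta-u_\rho)\|_\rho^2\lesssim\eta^{-2}\eta$. Together these bound the last term in \eqref{reg}.
\end{proof}

\begin{theorem}[Rational Approximation]\label{t:rational}
If $f\in H^1(D)$, then
$$
\|u-u_r\|_\psi\lesssim\eps\|f\|_{H^1(D)} .
$$
\end{theorem}

\begin{proof}
Normalize $\|f\|_{H^1(D)}=1$. Put $\sigma:=\min(r,(1+5\eps)\psi)$, so that $|\sigma-\psi|\le5\eps\psi$. Let $u_\sigma$ minimize $J_\sigma$ over $\tH^\psi(D)$. Subtracting the equations for $u$ and $u_\sigma$ gives $\|u-u_\sigma\|_\psi\le5\eps\|u_\sigma\|_\psi\lesssim\eps$.

Let $w:=w^\eta$ be given by Lemma~\ref{l:reg} for $\rho=\psi$ and $\eta=\eta_0\eps^2$. Since $J_\sigma(u_r)\le J_r(u_r)\le J_r(w)$,
$$
\|u_r-u_\sigma\|_\sigma^2\le2\big(J_r(w)-J_\sigma(u_\sigma)\big)=\|w-u_\sigma\|_\sigma^2+\|w\|_{r-\sigma}^2 .
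$$
The first term on the right is $\lesssim\eps^2$ by \eqref{reg}. For the second, \eqref{symbol} gives
$$
\|w\|_{r-\sigma}^2\lesssim\eps^4\|w\|^2+\eps^4\|\nabla w\|_\psi^2+\eps^2\int_\RRD|\zeta|^{-1}|\cF w|^2d\zeta\lesssim\eps^2 .
$$
Here we used \eqref{reg}, the bound $\|\cF w\|_{L^\infty}\lesssim\|w\|\lesssim1$, and $d\ge2$.
\end{proof}

\section{A Boundary Integral Representation}\label{s:bie}

\subsection{A Local Transmission Problem}
Let $\mathbf e_0,\dots,\mathbf e_m$ be the standard basis of $\RR^{m+1}$, and put $\omega:=\mu_0^{-1/2}\mathbf e_0$. Define a symmetric positive definite matrix $A$ by
\begin{equation}\label{A}
\xi\cdot A\xi:=c\,(\omega\cdot\xi)^2+\sum_{j=1}^m\beta_j\big(\xi_j-\sqrt{\mu_j}\,\omega\cdot\xi\big)^2 .
\end{equation}
Let $q_0,\dots,q_m$ be orthonormal eigenvectors of $A$, with eigenvalues $\alpha_0,\dots,\alpha_m>0$. For $\RR^{m+1}$-valued functions, set
$$
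\cE_\cO(U,Z):=\int_\cO(\nabla U:\nabla Z+U\cdot AZ),\qquad\cE:=\cE_{\RRD\setminus\Sigma},\qquad \cE_\cO(Z):=\cE_\cO(Z,Z).
$$
This energy decouples in two ways:
\begin{equation}\label{two}
\cE_\cO(Z)=\sum_{i=0}^me_{\alpha_i}(q_i\cdot Z;\cO),\qquad
\cE_\cO(Z)=\sum_{j=1}^me_{\beta_j}(Z_j;\cO)\ \text{ if $Z_0=0$ in }\cO .
\end{equation}

For $v\in H^1(\RRD)$, let $\Lambda v$ have the components $\sqrt{\mu_0}\,v$ and $\sqrt{\mu_j}\,\beta_j(\beta_j-\Delta)^{-1}v$, $1\le j\le m$. By \eqref{kfun} and \eqref{r},
\begin{equation}\label{lift}
\|v\|_r^2=\cE(\Lambda v)=\min\{\cE(Z):Z\in H^1(\RRD)^{m+1},\ \omega\cdot Z=v\}.
\end{equation}
Together with \eqref{poinc} this gives
\begin{equation}\label{poinc2}
\|\omega\cdot Z\|^2\lesssim\cE(Z)\qquad\text{for all }Z\in H_0^1(\Omega)^{m+1}.
\end{equation}

Let $\HH:=\{Z\in H^1(\RRD)^{m+1}:Z_0=0\text{ in }D^+\}$. By \eqref{lift}, $U:=\Lambda u_r$ minimizes $\frac12\cE(Z)-(f,\omega\cdot Z)_D$ over $\HH$. Thus
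\begin{equation}\label{sys}
\cE(U,Z)=(f,\omega\cdot Z)_D\qquad\text{for all }Z\in\HH .
\end{equation}
In particular,
\begin{equation}\label{pde}
(A-\Delta)U=f\omega\ \text{ in }D,\qquad U_0=0,\ \ (\beta_j-\Delta)U_j=0\ \text{ in }D^+\quad(j\ge1).
\end{equation}
Also $U_j\in H^2(\RRD)$ for $j\ge1$. Our unknowns are the interior Cauchy data
$$
\bx=(g,\phi):=(\gamma U,\dn^-U)\in\XX:=\big(\{0\}\times H^{1/2}(\Sigma)^m\big)\times H^{-1/2}(\Sigma)^{m+1}.
$$
The flux $\phi$ is characterized by
\begin{equation}\label{flux}
\langle\phi,\gamma Z\rangle=\cE_D(U,Z)-(f,\omega\cdot Z)_D\qquad\text{for all }Z\in H^1(D)^{m+1}.
\end{equation}

\subsection{The Boundary System}
For $S\in\{P,V,K,K',W\}$ and vector-valued data $z$, define
$$
S_Az:=\sum_{i=0}^mq_i\,S_{\alpha_i}(q_i\cdot z),\qquad S_Bz:=\sum_{j=1}^m\mathbf e_j\,S_{\beta_j}z_j,\qquad \mathbb S:=S_A+S_B .
$$
This defines $\mathbb P,\mathbb V,\mathbb K,\mathbb K'$ and $\mathbb W$. The data enter through the Newton potential
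$$
\cN:=(A-\Delta)^{-1}(f\omega)=\sum_{i=0}^m(\omega\cdot q_i)\,q_i\,G_{\alpha_i}*f\ \in H^2(\RRD)^{m+1}.
$$
For $\bz=(z,\chi)$ and $\bz'=(z',\chi')$ in $\XX$, put
\begin{align*}
b(\bz,\bz')&:=\langle\mathbb V\chi-\mathbb Kz,\chi'\rangle+\langle\mathbb K'\chi+\mathbb Wz,z'\rangle,\\
L(\bz')&:=-\langle\gamma\cN,\chi'\rangle-\langle\dn\cN,z'\rangle .
\end{align*}
We measure traces in the exterior basis and fluxes in the interior one:
$$
\tn{\bz}^2:=\|z\|_{W_B}^2+\|\chi\|_{V_A}^2=\sum_{j=1}^m\|z_j\|_{W_{\beta_j}}^2+\sum_{i=0}^m\|q_i\cdot\chi\|_{V_{\alpha_i}}^2 .
$$

\begin{lemma}[Monotonicity]\label{l:mono}
Let $\bz=(z,\chi)\in\XX$. Then $\|\chi\|_{V_B}\le\|\chi\|_{V_A}$ and $\|z\|_{W_A}\le\|z\|_{W_B}$. Consequently
\begin{equation}\label{coer}
\tn\bz^2\le b(\bz,\bz)\le2\tn\bz^2 .
\end{equation}
Moreover, $\omega\cdot P_A\bz\in H^1(\RRD)$ and
\begin{equation}\label{recon}
\|\omega\cdot P_A\bz\|_r\le2\tn\bz .
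\end{equation}
\end{lemma}

\begin{proof}
By \eqref{var} and the first identity in \eqref{two},
$$
\|\chi\|_{V_A}^2=\sup_{Z\in H^1(\RRD)^{m+1}}\frac{\langle\chi,\gamma Z\rangle^2}{\cE(Z)},\qquad\|z\|_{W_A}^2=\min_{[Z]=z}\cE(Z).
$$
By the second identity, $\|\chi\|^2_{V_B}$ and $\|z\|^2_{W_B}$ are the same supremum and minimum under the extra constraint $Z_0\equiv0$. This proves the first two inequalities. In $b(\bz,\bz)$ the terms with $\mathbb K$ and $\mathbb K'$ cancel, and \eqref{coer} follows.

The fields $P_A\bz$ and $P_B\bz$ have the same jump $z$, because $z_0=0$. Hence $Z:=P_A\bz-P_B\bz$ lies in $H^1(\RRD)^{m+1}$, and $\omega\cdot Z=\omega\cdot P_A\bz$. By \eqref{lift} and \eqref{energy},
$$
\|\omega\cdot P_A\bz\|_r^2\le\cE(Z)\le2\cE(P_A\bz)+2\cE(P_B\bz)=2b(\bz,\bz)\le4\tn\bz^2 .
$$
\end{proof}

\begin{theorem}[Equivalent Boundary Formulation]\label{t:bie}
The pair $\bx$ is the unique element of $\XX$ with
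\begin{equation}\label{bie}
b(\bx,\bz')=L(\bz')\qquad\text{for all }\bz'\in\XX .
\end{equation}
Moreover, $u_r=\omega\cdot(\cN+P_A\bx)$ on $\RRD$.
\end{theorem}

\begin{proof}
By \eqref{pde}, the field $1_DU-\cN$ is annihilated by $A-\Delta$ away from $\Sigma$. Its jumps are $g$ and $\phi$. For $j\ge1$, the function $-1_{D^+}U_j$ is annihilated by $\beta_j-\Delta$ away from $\Sigma$. Its jumps are $g_j$ and $\phi_j$, since $U_j\in H^2(\RRD)$. The uniqueness of the potentials gives
$$
\cN+P_A\bx=1_DU,\qquad P_B\bx=-1_{D^+}U .
$$
The first identity yields the formula for $u_r$.

Adding the two gives $\cN+\mathbb P\bx=(1_D-1_{D^+})U$. Every component of the right side has average trace zero, and the components $j\ge1$ have average normal derivative zero. These $2m+1$ conditions are \eqref{bie}. Uniqueness follows from \eqref{coer}.
\end{proof}

\section{Boundary Element Approximation}\label{s:bem}

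Let $Y$ be any finite-dimensional space with $\cC\subset Y\subset H^{1/2}(\Sigma)$, and put $\XX_Y:=(\{0\}\times Y^m)\times Y^{m+1}$. The method finds $\bx_Y=(g_Y,\phi_Y)\in\XX_Y$ with
\begin{equation}\label{bem}
b(\bx_Y,\bz')=L(\bz')\qquad\text{for all }\bz'\in\XX_Y .
\end{equation}
It has $N=(2m+1)\dim Y$ unknowns. The approximate solution is $u_Y:=\omega\cdot(\cN+P_A\bx_Y)$, that is,
\begin{equation}\label{uY}
u_Y=\sum_{i=0}^m(\omega\cdot q_i)\Big((\omega\cdot q_i)\,G_{\alpha_i}*f+P_{\alpha_i}(q_i\cdot g_Y,\,q_i\cdot\phi_Y)\Big).
\end{equation}
This function lies in $H^1(\RRD)$. It need not vanish in $D^+$, but the norm $\|\cdot\|_\psi$ measures the error on all of $\RRD$ and so accounts for this. Set
$$
E(Y)^2:=\sum_{j=1}^m\inf_{y\in Y}\|g_j-y\|_{1/2,\beta_j}^2+\sum_{i=0}^m\inf_{y\in Y}\|q_i\cdot\phi-y\|_{-1/2,\alpha_i}^2 .
$$

\begin{theorem}[Uniform Quasi-Optimality]\label{t:cea}
Problem \eqref{bem} has a unique solution, and
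$$
\|u_r-u_Y\|_\psi\lesssim\tn{\bx-\bx_Y}\lesssim\inf_{\by\in\XX_Y}\tn{\bx-\by}\lesssim E(Y).
$$
The constants depend only on $D$.
\end{theorem}

\begin{proof}
Solvability follows from \eqref{coer}. The first inequality follows from \eqref{recon} and $\psi\le2r$.

Let $Q$ act componentwise. It commutes with changes of basis in $\RR^{m+1}$, so \eqref{equiv} gives $\tn{Q\bz}\lesssim\tn\bz$. Apply \eqref{kbound} to each mode of $K_A$ and of $K_B$, and use Lemma~\ref{l:mono}. For $(z,\chi)\in\XX$ we obtain
\begin{equation}\label{Kvec}
\begin{aligned}
|\langle\mathbb Kz,Q\chi\rangle|+|\langle\mathbb KQz,\chi\rangle|
&\lesssim\|z\|_{W_A}\|\chi\|_{V_A}+\|z\|_{W_B}\|\chi\|_{V_B}\\
&\le2\|z\|_{W_B}\|\chi\|_{V_A}.
\end{aligned}
\end{equation}
Therefore $|b(\bz,Q\bz')|\lesssim\tn\bz\,\tn{\bz'}$ for all $\bz,\bz'\in\XX$.

Let $\by\in\XX_Y$. Since $\cC\subset Y$, the pair $Q(\bx-\by)$ differs from $\bx$ by an element of $\XX_Y$. Coercivity and Galerkin orthogonality give
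$$
\tn{\bx-\bx_Y}^2\le b\big(\bx-\bx_Y,Q(\bx-\by)\big)\lesssim\tn{\bx-\bx_Y}\,\tn{\bx-\by}.
$$
This is the second inequality. For the third, assemble $\by$ from the minimizers in $E(Y)$. Then $\tn{Q(\bx-\by)}\lesssim E(Y)$ by \eqref{equiv}.
\end{proof}

\section{Error Estimates}\label{s:rates}

It remains to bound $E(Y)$ independently of $\eps$ and $\psi$. In this section constants may also depend on those in the stated approximation properties of $Y$.

\subsection{Lipschitz Boundaries}
Let $\cC\subset Y_h\subset H^1(\Sigma)$ with $\dim Y_h\lesssim h^{1-d}$. Assume that the $L^2(\Sigma)$-projection $\Pi$ onto $Y_h$ satisfies
\begin{equation}\label{Y1}
\|z-\Pi z\|_{L^2(\Sigma)}+h\|z-\Pi z\|_{H^1(\Sigma)}\lesssim h\|z\|_{H^1(\Sigma)} .
\end{equation}
This follows from the usual approximation and inverse inequalities. It holds for continuous piecewise polynomials on quasi-uniform meshes \cite{SS}. On an arbitrary Lipschitz boundary one may use the span of a Lipschitz partition of unity at scale $h$, each member of which equals one on a surface ball of radius comparable to $h$.

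By interpolation, \eqref{Y1} gives
\begin{equation}\label{Y1b}
\|z-\Pi z\|_{H^{t'}(\Sigma)}\lesssim h^{t-t'}\|z\|_{H^t(\Sigma)},\qquad0\le t'\le t\le1 .
\end{equation}
As $\Pi$ preserves $\cC$, the norm on the right can be replaced by $\|\nabla_\Sigma z\|_{L^2(\Sigma)}$ when $t=1$.

\begin{lemma}[Lipschitz Case]\label{l:lip}
If \eqref{Y1} holds, $h\le\eta_0$ and $f\in H^1(D)$, then
$$
E(Y_h)\lesssim h^{1/2}|\ln h|\,\|f\|_{H^1(D)} .
$$
\end{lemma}

\begin{proof}
Normalize $\|f\|_{H^1(D)}=1$. Put $\Sigma_h:=\{x:\dist(x,\Sigma)<h\}$ and $F(Z):=(\nabla Z,A^{1/2}Z)$, so that $\|F(Z)\|^2=\cE(Z)$.

$\boxed1$ \emph{The energy near $\Sigma$.} Apply the one-dimensional inequality $\|v\|_{L^\infty}^2\le\|v\|_{L^2}\|v'\|_{L^2}$ on the vertical lines of each graph chart. This gives
\begin{equation}\label{strip}
\|v\|_{L^2(\Sigma_h)}^2\lesssim h\|v\|\,\|v\|_{H^1(\RRD)} .
\end{equation}
Split $F(U)=\sum_{l\ge0}F_l$, where $F_0$ has the frequencies $|\zeta|<1$ and $F_l$ has those with $2^{l-1}\le|\zeta|<2^l$. We have $|\cF F(U)|^2=r(|\zeta|^2)|\cF u_r|^2$, so \eqref{tail} gives $\|F_l\|^2\lesssim2^{-l}$. With \eqref{strip}, we get $\|F_l\|^2_{L^2(\Sigma_h)}\lesssim\min(h,2^{-l})$. Summing the norms yields
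\begin{equation}\label{stripU}
\|F(U)\|_{L^2(\Sigma_h)}\lesssim h^{1/2}|\ln h| .
\end{equation}

$\boxed2$ \emph{The traces.} Take $v^h$ and $w^h$ from Lemma~\ref{l:reg} with $\rho=r$. Put $U^h:=\Lambda w^h=\theta_h*\Lambda v^h$ and $g^h:=\gamma U^h$. By \eqref{lift} and \eqref{reg},
$$
\cE(U-U^h)+\cE(U-\Lambda v^h)\lesssim h .
$$
Since $U-U^h\in\HH$, Lemma~\ref{l:trace}(b) in $D^+$ and \eqref{two} give $\sum_j\|Q(g_j-g_j^h)\|_{1/2,\beta_j}^2\lesssim h$.

Jensen's inequality, the bound $\int_\Sigma\theta_h(\cdot-y)\lesssim h^{-1}$ and \eqref{stripU} give
$$
\|F(U^h)\|_{L^2(\Sigma)}^2\lesssim h^{-1}\|F(\Lambda v^h)\|_{L^2(\Sigma_h)}^2\lesssim\ln^2h .
$$
The norm $\|z-\Pi z\|_{L^2(\Sigma)}$ is bounded both by $\|z\|_{L^2(\Sigma)}$ and by $Ch\|\nabla_\Sigma z\|_{L^2(\Sigma)}$. Using the product of these bounds and \eqref{Y1b}, we find for every $\beta>0$ that
$$
\|z-\Pi z\|_{1/2,\beta}^2\lesssim h\big(\|\nabla_\Sigma z\|_{L^2(\Sigma)}^2+\beta\|z\|_{L^2(\Sigma)}^2\big).
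$$
The component $U^h_0$ vanishes near $\Sigma$. Hence
$$
\sum_j\|g_j^h-\Pi g_j^h\|_{1/2,\beta_j}^2\lesssim h\|F(U^h)\|_{L^2(\Sigma)}^2\lesssim h\ln^2h .
$$
The choice $y=\Pi g_j^h+(I-Q)(g_j-g_j^h)$ now bounds the first sum in $E(Y_h)^2$.

$\boxed3$ \emph{The fluxes.} Extend $\Pi$ to $H^{-1/2}(\Sigma)$ by duality. Let $z\in H^{1/2}(\Sigma)^{m+1}$ satisfy $\sum_i\|q_i\cdot z\|_{1/2,\alpha_i}^2=1$. By \eqref{Y1b},
$$
\|(I-\Pi)(q_i\cdot z)\|_{1/2,\alpha_i+h^{-2}}\lesssim\|q_i\cdot z\|_{1/2,\alpha_i}.
$$
Extend $(I-\Pi)(q_i\cdot z)$ by Lemma~\ref{l:trace}(a), with parameter $\alpha_i+h^{-2}$. Then multiply by the cutoff $(1-\dist(\cdot,\Sigma)/h)_+$. The modes combine to a field $Z\in H_0^1(\Omega)^{m+1}$ that vanishes outside $\Sigma_h$, has trace $(I-\Pi)z$, and satisfies $\cE(Z)\lesssim1$. By \eqref{flux} and \eqref{poinc2},
$$
|\langle\phi-\Pi\phi,z\rangle|=|\langle\phi,\gamma Z\rangle|\lesssim\|F(U)\|_{L^2(\Sigma_h)}+\|f\|_{L^2(\Sigma_h\cap D)}\lesssim h^{1/2}|\ln h| .
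$$
The last step uses \eqref{stripU}, and \eqref{strip} for an extension of $f$. The supremum over $z$ bounds the second sum in $E(Y_h)^2$.
\end{proof}

\subsection{Smooth and Analytic Boundaries}
Collect the scaled densities in one function $\Theta:\Sigma\to\RR^{2m+1}$, with components
$$
(1+\sqrt{\beta_j})^{1/2}\,Qg_j\quad(1\le j\le m),\qquad(1+\sqrt{\alpha_i})^{-1/2}\,q_i\cdot\phi\quad(0\le i\le m).
$$
Its norms are formed with the Euclidean norm of $\RR^{2m+1}$. We have
$$
\|z\|^2_{1/2,\alpha}\lesssim(1+\sqrt\alpha)\|z\|_{H^{1/2}(\Sigma)}^2,\qquad
\|z\|^2_{-1/2,\alpha}\lesssim(1+\sqrt\alpha)^{-1}\|z\|_{L^2(\Sigma)}^2 .
$$
Therefore
\begin{equation}\label{ETheta}
E(Y)\lesssim\inf_{y\in Y^{2m+1}}\|\Theta-y\|_{H^{1/2}(\Sigma)} .
\end{equation}
Below, $\partial^\nu$ denotes derivatives in a fixed finite family of graph charts. Their norms are taken over compact patches whose interiors cover $\Sigma$.

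\begin{lemma}[Uniform Tangential Regularity]\label{l:tang}
If $\Sigma$ is $C^\infty$ and $f\in H^\ell(D)$ for an integer $\ell\ge1$, then
$$
\|\Theta\|_{H^{\ell-1}(\Sigma)}\le C(D,\ell)\|f\|_{H^\ell(D)} .
$$
If $\Sigma$ is analytic and $f$ is analytic near $\overline D$, there is $M=M(D,f)$ such that $\|\partial^\nu\Theta\|_{L^2}\le M^{|\nu|+1}\nu!$ for all $\nu$.
\end{lemma}

\begin{proof}
$\boxed1$ Near $x_0\in\Sigma$, write $D=\{x_d>\varphi(x')\}$. Let $\chi\in C_0^\infty(\Omega)$ be supported in this chart and equal to one near $x_0$. For small $t\in\RR^{d-1}$ put
$$
T_t(x):=\big(x'+\chi(x)t,\ x_d+\varphi(x'+\chi(x)t)-\varphi(x')\big),
$$
and let $T_t$ be the identity outside the chart. This diffeomorphism preserves $D^\pm$, so composition with it preserves $\HH$. On $\Sigma$ near $x_0$, it is the translation $x'\mapsto x'+t$.

Put $j_t:=\det\nabla T_t$, $a_t:=j_t(\nabla T_t)^{-1}(\nabla T_t)^{-T}$ and $f^t:=j_t\,f\circ T_t$. By \eqref{sys}, the field $U^t:=U\circ T_t$ satisfies
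$$
\cE^t(U^t,Z):=\int_\RRD\Big(\sum_{l=0}^m a_t\nabla U_l^t\cdot\nabla Z_l+j_t\,U^t\cdot AZ\Big)=(f^t,\omega\cdot Z)_D\quad\text{for all }Z\in\HH .
$$
The map $t\mapsto(a_t,j_t)\in L^\infty$ is smooth and equals $(I,1)$ at $t=0$. The map $t\mapsto f^t\in L^2(D)$ is $C^\ell$.

Equip $\HH$ with the norm $\cE^{1/2}$. Since $j_t$ is a scalar, the norm of the form $\partial_t^\nu\cE^t$ is at most $\|\partial_t^\nu a_t\|_{L^\infty}+\|\partial_t^\nu j_t\|_{L^\infty}$, whatever $A$ is. A Neumann series and \eqref{poinc2} therefore show that $t\mapsto U^t\in\HH$ is $C^\ell$ near $0$, with
\begin{equation}\label{Mnu}
\cE\big(\partial_t^\nu U^t|_{t=0}\big)^{1/2}\le M_\nu,
\end{equation}
where $M_\nu=C(D,\ell)\|f\|_{H^\ell(D)}$ for $|\nu|\le\ell$.

In the analytic case, $a_t$, $j_t$ and $f^t$ extend holomorphically in $t$. The Neumann series converges on a complex polydisc that depends only on $D$ and $f$. Cauchy's estimates give \eqref{Mnu} with $M_\nu=M^{|\nu|+1}\nu!$.

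$\boxed2$ For $\nu\ne0$, the field $\partial_t^\nu U^t|_{t=0}\in\HH$ is supported in $\Omega$, and its trace near $x_0$ is $\partial^\nu g=\partial^\nu Qg$. Friedrichs' inequality in $\Omega$, Lemma~\ref{l:trace}(b) in $D^+$ and \eqref{two} give
$$
\sum_j(1+\sqrt{\beta_j})\|\partial^\nu Qg_j\|_{L^2}^2\lesssim M_\nu^2
$$
near $x_0$. For $\nu=0$ this follows from the second bound of Lemma~\ref{l:trace}(b).

$\boxed3$ For $Z\in H_0^1(\Omega)^{m+1}$, a change of variables in \eqref{flux} gives
$$
\langle\phi,\gamma(Z\circ T_t^{-1})\rangle=\cE_D^t(U^t,Z)-(f^t,\omega\cdot Z)_D .
$$
By step $\boxed1$, the $\nu$-th derivative of the right side at $t=0$ is at most $M_\nu\cE(Z)^{1/2}$, after enlarging the constants.

Let $z$ be smooth and supported near $x_0$, and let $Z$ extend it mode by mode as in Lemma~\ref{l:trace}(a). The left side is then $\langle\phi,z(\cdot-t)\rangle$. Hence
$$
|\langle\phi,\partial^\nu z\rangle|^2\lesssim M_\nu^2\sum_i(1+\sqrt{\alpha_i})\|q_i\cdot z\|_{H^{1/2}(\Sigma)}^2 .
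$$
Consider the flux part of $\Theta$, multiplied by the surface element. We have shown that its $\nu$-th derivative has $H^{-1/2}$-norm $\lesssim M_\nu$ near $x_0$. On a fixed smaller neighborhood, the $L^2$-norm of a function is controlled by the $H^{-1/2}$-norms of the function and its gradient. Passing to $L^2$ thus costs one derivative. Division by the surface element preserves bounds of either type. A finite covering of $\Sigma$ completes the proof.
\end{proof}

\subsection{The Total Error}
We use two further standard approximation properties. On a smooth boundary, continuous elements of degree $p\ge1$ on quasi-uniform meshes satisfy \cite{SS}
\begin{equation}\label{Y2}
\inf_{y\in Y_h}\|z-y\|_{H^{1/2}(\Sigma)}\le Ch^{p+1/2}\|z\|_{H^{p+1}(\Sigma)},\qquad\dim Y_h\le Ch^{1-d}.
\end{equation}
On an analytic boundary we consider spaces $Y_p\supset\cC$ with $\dim Y_p\le Cp^{d-1}$. We require that for each $M>0$ there be $C,\kappa>0$ with
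\begin{equation}\label{Y3}
\inf_{y\in Y_p}\|z-y\|^2_{H^{1/2}(\Sigma)}\le Ce^{-2\kappa p}\sum_\nu\frac{\|\partial^\nu z\|_{L^2}^2}{(M^{|\nu|}\nu!)^2}.
\end{equation}
One example is the space of continuous elements of degree $p$ on a fixed conforming mesh with analytic element maps. Another is the span of the Laplace--Beltrami eigenfunctions with eigenvalue at most $p^2$.

\begin{theorem}[Total Error]\label{t:total}
Let $\psi(\lambda)=\lambda^s$ with $s\in(0,1)$, or let $\psi$ be any normalized complete Bernstein function. Let $u_Y$ be given by \eqref{bem} and \eqref{uY}. The following bounds hold with constants independent of $\psi$.
\begin{enumerate}[(a)]
\item Let $\Sigma$ be Lipschitz, let $Y=Y_h$ satisfy \eqref{Y1}, and take $\eps=h\le\eta_0$. Then $N\le Ch^{1-d}\ln^2h$ and
$$
\|u-u_Y\|_\psi\le Ch^{1/2}|\ln h|\,\|f\|_{H^1(D)} .
$$
\item Let $\Sigma$ be $C^\infty$, let $Y=Y_h$ satisfy \eqref{Y2} with $h\le1/10$, and take $\eps=h^{p+1/2}$. Then $N\le Ch^{1-d}\ln^2h$ and
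$$
\|u-u_Y\|_\psi\le Ch^{p+1/2}\|f\|_{H^{p+2}(D)},
$$
where $C$ may depend on $p$.
\item Let $\Sigma$ be analytic, let $f$ be analytic near $\overline D$, let $Y=Y_p$ satisfy \eqref{Y3}, and take $\eps=e^{-p}/10$. Then $N\le Cp^{d+1}$ and
$$
\|u-u_Y\|_\psi\le C\exp(-\kappa N^{1/(d+1)}),
$$
where $C$ and $\kappa>0$ may depend on $f$ but not on $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems~\ref{t:rational} and~\ref{t:cea} give
$$
\|u-u_Y\|_\psi\lesssim\eps\|f\|_{H^1(D)}+E(Y),\qquad N\lesssim\ln^2(\eps^{-1})\dim Y .
$$
For (a), use Lemma~\ref{l:lip}. For (b), apply \eqref{Y2} to each component of $\Theta$ in \eqref{ETheta}, sum the squares, and use Lemma~\ref{l:tang} with $\ell=p+2$. For (c), argue in the same way with \eqref{Y3}, taking for $M$ twice the constant of Lemma~\ref{l:tang}. The error then decays exponentially in $p$, and $p\ge(N/C)^{1/(d+1)}$.
\end{proof}

\subsection{Optimality of the Number of Potentials}
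The $i$-th term of \eqref{uY} solves $(\alpha_i-\Delta)v=(\omega\cdot q_i)^2f$ in $D$. The next theorem, proved in Appendix~\ref{a:lower}, applies to all sums of this kind, whatever their parameters and densities.

\begin{theorem}[Lower Bound]\label{t:lower}
Let $D$ be the unit ball, and let $u$ solve \eqref{mainP} with $f=1$. There is $C=C(d,s)$ with the following property. Let $n\ge1$, $\alpha_1,\dots,\alpha_n\in\mathbb C$ and $v_1,\dots,v_n\in H^1(D;\mathbb C)$, and suppose each $(\alpha_i-\Delta)v_i$ is constant in $D$. Then
$$
\|u-(v_1+\dots+v_n)\|_{L^2(D)}\ge e^{-C\sqrt n}.
$$
\end{theorem}

For $\psi(\lambda)=\lambda^s$, Sobolev's inequality bounds the $L^2(D)$-norm by a multiple of $\|\cdot\|_\psi$. So the order $\ln^2(\eps^{-1})$ for the number of terms in \eqref{uY} is optimal. We do not claim that the factor $4/\pi^2$ is.

\section{Implementation Aspects}\label{s:impl}

\subsubsection*{Matrix Aspects}
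The matrix $A$ in \eqref{A} is an arrowhead matrix of order $m+1$, and it does not depend on $D$. A product with the matrix of \eqref{bem} needs $O(m)$ independent products with scalar boundary element matrices, and the change of basis $(q_i)$ at each boundary degree of freedom. The only volume integrals are the Newton potentials of the known function $f$, just as for $s=1$. If $f$ is a polynomial, then $(\alpha-\Delta)v=f$ has a polynomial solution, and Green's formula turns these into boundary integrals as well.

\subsubsection*{Preconditioner}
Changing the sign of the test flux makes \eqref{bem} a symmetric saddle point system. We use a norm of Schur complement type, as in \cite{Zulehner}. For $\bz=(z,\chi)\in\XX_Y$, put
$$
|z|_K:=\sup_{\chi'\in Y^{m+1}}\frac{\langle\mathbb Kz,\chi'\rangle}{\|\chi'\|_{V_A}},\qquad
\|\bz\|_*^2:=\tn\bz^2+|(I-Q)z|_K^2 .
$$
The matrix of $\tn\cdot^2$ is block diagonal. Its blocks are the scalar Galerkin matrices of $W_{\beta_j}$ and $V_{\alpha_i}$. The added term has rank at most $m\dim\cC$, so it can be handled by the Woodbury formula.

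\begin{theorem}[Uniform Conditioning]\label{t:prec}
For all $\bz\in\XX_Y$,
$$
\|\bz\|_*\lesssim\sup_{\bz'\in\XX_Y}\frac{b(\bz,\bz')}{\|\bz'\|_*}\lesssim\|\bz\|_* .
$$
Thus the symmetric system, preconditioned by the matrix of $\|\cdot\|_*^2$, has condition number bounded in terms of $D$ alone. Starting from zero, $O(\ln\eps^{-1})$ steps of the preconditioned minimal residual method determine $u_Y$ to within $\eps\|f\|$ in the norm $\|\cdot\|_\psi$.
\end{theorem}

\begin{proof}
By \eqref{Kvec}, $|Qz|_K\lesssim\|z\|_{W_B}$. So $\|\bz\|_*^2$ is uniformly equivalent to $\tn\bz^2+|z|_K^2$, and the upper bound follows from Lemma~\ref{l:mono}.

Let $S$ denote the supremum. By \eqref{coer}, $\tn\bz^2\le S\|\bz\|_*$. Testing with $(0,\chi')$ gives $|z|_K\le S+2\tn\bz$. Hence $\|\bz\|_*^2\lesssim S\|\bz\|_*+S^2$, which is the lower bound.

The iteration therefore converges linearly in $\|\cdot\|_*$, at a rate depending only on $D$. It remains to bound the initial error. Green's formula gives $\langle\dn\cN,z\rangle=\cE(\cN,P_B(z,0))$, because $\omega\cdot P_B(z,0)=0$. With \eqref{var}, this shows $|L(\bz)|\lesssim\cE(\cN)^{1/2}\tn\bz$. Moreover,
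$$
\cE(\cN)=(f,\omega\cdot\cN)_D\le c^{-1/2}\|f\|\,\cE(\cN)^{1/2},\qquad c\ge\eps^4 .
$$
So $\|\bx_Y\|_*\lesssim\eps^{-2}\|f\|$, and \eqref{recon} gives the last claim.
\end{proof}

\appendix
\section{Proof of Theorem~\ref{t:lower}}\label{a:lower}

We reduce the claim to rational approximation of a Stieltjes function, and then use geometric nodes in the manner of Newman \cite{Newman}. Put $v:=\sum v_i$ and $\delta:=\|u-v\|_{L^2(D)}$. Constants depend on $d$ and $s$. The letter $M$ stands for varying quantities of the form $e^{C\sqrt n}$.

$\boxed1$ Let $\varphi$ be an $L^2$-normalized radial Dirichlet eigenfunction of $-\Delta$ in $D$, with eigenvalue $\lambda$. Then $\dn\varphi$ is constant on $\Sigma$ and $\int_\Sigma\dn\varphi=-\lambda(1,\varphi)_D$. Rellich's identity $\int_\Sigma(\dn\varphi)^2=2\lambda$ gives $(1,\varphi)_D^2=2|\Sigma|/\lambda$. Write $\hat w(\lambda):=(w,\varphi)_D/(1,\varphi)_D$. Then
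\begin{equation}\label{coef}
|\hat u(\lambda)-\hat v(\lambda)|\le C\lambda^{1/2}\delta .
\end{equation}
Let $c_i:=(\alpha_i-\Delta)v_i$, and let $b_i$ be the mean of $v_i$ on $\Sigma$. Green's formula gives
\begin{equation}\label{green}
(\lambda+\alpha_i)\hat v_i(\lambda)=c_i+b_i\lambda .
\end{equation}
Put $q(z):=\prod_i(z+\alpha_i)$. It follows that $q\hat v$ agrees at all radial eigenvalues with one polynomial of degree at most $n$.

$\boxed2$ By \cite{Getoor}, $u$ is a positive multiple of $(1-|x|^2)^s$ in $D$. By the binomial series, it is a positive multiple of $\sum_{l\ge1}\frac{\Gamma(l-s)}{l!}(1-|x|^{2l})$.

Let $\mathsf I$ and $\mathsf K$ denote the modified Bessel functions. The function
$$
\Phi_t(x):=\sum_{l\ge0}\frac{(t|x|/2)^{2l}}{l!\,\Gamma(l+d/2)}
$$
solves $(t^2-\Delta)\Phi_t=0$, and $\Phi_t|_\Sigma=(t/2)^{1-d/2}\mathsf I_{d/2-1}(t)$. By \cite[10.43.19]{NIST}, for $l\ge1$,
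$$
\int_0^\infty t^{2l+d/2-s-1}\mathsf K_{d/2+s}(t)\,dt=2^{2l+d/2-s-2}\,\Gamma(l-s)\Gamma(l+d/2).
$$
Tonelli's theorem now gives
$$
u(x)=C\int_0^\infty\big(\Phi_t|_\Sigma-\Phi_t(x)\big)\,t^{d/2-s-1}\mathsf K_{d/2+s}(t)\,dt .
$$
Apply \eqref{green} to the integrand and substitute $y=t^2$. We obtain
$$
\hat u(\lambda)=\int_0^\infty\frac{\sigma(y)}{y+\lambda}\,dy,\qquad
\sigma(y):=Cy^{(1-s)/2}\,\mathsf I_{d/2-1}(\sqrt y)\,\mathsf K_{d/2+s}(\sqrt y)>0 .
$$
By the standard Bessel asymptotics, $\sigma(y)$ is comparable to $y^{-s}$ on $(0,1]$ and to $y^{-s/2}$ on $[1,\infty)$.

$\boxed3$ Put $\tau:=n^{-1/2}$. The square roots of the radial eigenvalues are zeros of a Bessel function and have bounded gaps. So for a large fixed $C_0$ there are radial eigenvalues
$$
x_a\in\big[C_0ne^{2a\tau},\ C_0ne^{(2a+1)\tau}\big]\subset[1,M],\qquad a=0,\dots,2n+1 .
$$
They satisfy $|\ln(x_a/x_{a'})|\ge|a-a'|\tau$. For any positive numbers with this separation,
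\begin{equation}\label{coth}
\prod_{a'\ne a}\frac{x_a+x_{a'}}{|x_a-x_{a'}|}\le\prod_{l\ge1}\coth^2(l\tau/2)\le e^{C/\tau}\le M .
\end{equation}
For real $z$ put $H(z):=|q(z)|^2/\prod_a(|z|+x_a)$, and let
$$
I:=\int_0^\infty H(-y)\sigma(y)\,dy\in(0,\infty).
$$

On the real line, $|q|^2$ is a polynomial of degree $2n$. Take the divided difference over all $2n+2$ nodes. For $|q|^2\hat v$ it vanishes, since by step $\boxed1$ this function agrees at the nodes with a polynomial of degree at most $2n$. For $|q(z)|^2/(z+y)$ it equals $-H(-y)$, by partial fractions. So for $|q|^2(\hat u-\hat v)$ it equals $-I$. Using \eqref{coef} and \eqref{coth},
\begin{equation}\label{Iupper}
I\le\sum_a\frac{|q(x_a)|^2\,|\hat u(x_a)-\hat v(x_a)|}{\prod_{a'\ne a}|x_a-x_{a'}|}\le M\delta\max_aH(x_a).
\end{equation}

$\boxed4$ For $l=0,\dots,n$, let $t_l$ minimize $H(-t)$ over $[x_{2l},x_{2l+1}]$. This interval has length at least $\tau$, and $\sigma\ge1/M$ on it. Hence $H(-t_l)\le MI$. The points $t_l$ have the separation required in \eqref{coth}.

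Put $R(z):=\prod_l(z+t_l)$. Since $x_{2l+1}/x_{2l}\le e^{3\tau}$, the ratio $R(z)^2/\prod_a(z+x_a)$ lies in $[1/M,M]$ for $z\ge0$. As $\deg q<\deg R$,
$$
\frac{q(z)}{R(z)}=\sum_l\frac{q(-t_l)}{R(t_l)}\,\frac{2t_l}{z+t_l}\prod_{l'\ne l}\frac{t_{l'}+t_l}{t_{l'}-t_l}.
$$
Therefore $H(z)\le M\max_lH(-t_l)\le MI$ for all $z\ge0$. Inserting this in \eqref{Iupper} gives $I\le M\delta I$, that is, $\delta\ge1/M$. \qed

\end{document}
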